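# One complex, two quotients: a short proof of the common covering theorem for virtual Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Coxeter graph, Gavazzi proved that the BEER complex $\Omega$ of the pure virtual Artin group and the Salvetti complex $\Sigma$ of an associated Artin group have a common covering. We give a short proof. The group $W\times W$, where $W$ is the Coxeter group, acts on a single complex, and $\Sigma$ and $\Omega$ are the quotients by its two factors. The same action determines the fundamental groups. We also recover Gavazzi's asphericity corollaries.

## 1. Introduction

Let $\Gamma$ be a Coxeter graph on a finite or countable set $S$, with Coxeter group $W$. The virtual Artin group $\mathrm{VA}$ of Bellingeri, Paris and Thiel [BPT] has generators $\sigma_s,\tau_s$ for $s\in S$. It has two homomorphisms onto $W$:
$$\pi_P(\sigma_s)=\pi_P(\tau_s)=s,\qquad \pi_K(\sigma_s)=1,\quad \pi_K(\tau_s)=s.$$
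Put $\mathrm{PVA}=\ker\pi_P$, $\mathrm{KVA}=\ker\pi_K$ and $\mathrm{LVA}=\mathrm{PVA}\cap\mathrm{KVA}$. By [BPT], $\mathrm{KVA}$ is the Artin group of a Coxeter graph $\widehat\Gamma$ whose vertices are the roots of $W$. Let $\Sigma$ be the Salvetti complex of $\widehat\Gamma$.

### Previous results

For $\Gamma=A_{n-1}$, the group $\mathrm{PVA}$ is the pure virtual braid group. Bartholdi, Enriquez, Etingof and Rains [BEER] built a complex $\Omega_n$ with this fundamental group, and argued that it is locally CAT(0), hence aspherical.

Gavazzi [G] showed that $\Omega_3$ is not locally CAT(0). She generalised $\Omega_n$ to a complex $\Omega=\Omega(\Gamma)$ with fundamental group $\mathrm{PVA}$. Her main theorem [G, §5.4] states that $\Sigma$ and $\Omega$ have a common covering for every $\Gamma$. More precisely, their coverings $\overline\Sigma$ and $\overline\Omega$ corresponding to $\mathrm{LVA}$ are cellularly isomorphic. She deduced that $\Omega$ is aspherical in spherical and affine type.

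To my knowledge, hers is the only proof in the literature. It has three stages:

1. Identify both fundamental groups by matching the 2-skeleta with two presentations from [BPT].
2. Construct the two coverings separately, skeleton by skeleton.
3. Give a bijection between their cells and compare boundaries in dimensions $1$, $2$ and $\ge3$, using an identity for products of dihedral reflections in dimension $2$.

### What is new

We prove Gavazzi's theorem in the following equivariant form.

**Theorem.** *For every Coxeter graph $\Gamma$ there is a connected CW complex $\Theta$ with an action of $W\times W$ such that the following hold.*

**(a)** *Each factor permutes the cells freely, and as CW complexes*
$$\Theta/(W\times1)=\Sigma,\qquad \Theta/(1\times W)=\Omega .$$
*Thus $\Theta$ is a regular covering of both $\Sigma$ and $\Omega$, with deck group $W$ in each case.*

**(b)** *The group $\mathrm{VA}$ acts on the universal covering $E$ of $\Theta$, lifting the action on $\Theta$ through $(\pi_P,\pi_K)$. The deck groups of $E$ over $\Sigma$, $\Omega$ and $\Theta$ are $\mathrm{KVA}$, $\mathrm{PVA}$ and $\mathrm{LVA}$ respectively. The two coverings in (a) are $\overline\Sigma$ and $\overline\Omega$.*

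The idea is that $\Sigma$ and $\Omega$ are glued from the same polytopes by maps that differ by symmetries, much as the torus and the Klein bottle are glued from the same square.

The space $\Theta$, with the action of the first factor, is Gavazzi's $\overline\Sigma$. The new ingredient is the commuting action of the second factor. It removes the need to build a second covering or to compare two complexes. The proof of (a) uses no fundamental groups, no dihedral computation and no cases by dimension. It rests on the two formal identities (F1) and (F2) below. Part (b) then follows without a presentation of $\mathrm{PVA}$.

Only definitions are taken from [G]. We use textbook facts about Coxeter groups [H], Coxeter polytopes [Dav, §7.3] and covering spaces. Other inputs are stated where they are needed, and none is needed for (a).

## 2. The two complexes

### Spherical sets of roots

Let $V$ be the geometric representation of $W$, with simple roots $\Pi=\{\alpha_s:s\in S\}$ and invariant form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{st})$. Let $\Phi=W\Pi$, and let $r_\beta\in W$ be the reflection in $\beta\in\Phi$.

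The graph $\widehat\Gamma$ has vertex set $\Phi$. If $(\beta,\gamma)=(w\alpha_s,w\alpha_t)$ for some $w,s,t$, the label $\widehat m_{\beta\gamma}$ is $m_{st}$, which is the order of $r_\beta r_\gamma$. Otherwise the label is $\infty$. The labels are $W$-invariant, and
$$\langle\beta,\gamma\rangle=-\cos(\pi/\widehat m_{\beta\gamma})\quad\text{whenever }\widehat m_{\beta\gamma}<\infty. \tag{1}$$

For $X\subseteq\Phi$, let $\widehat W_X$ be the Coxeter group of the full subgraph of $\widehat\Gamma$ on $X$. It maps onto $W_X=\langle r_\beta:\beta\in X\rangle\le W$. Call $X$ *spherical* if $\widehat W_X$ is finite. Subsets and $W$-translates of spherical sets are spherical.

If $X$ is spherical, (1) shows that its Gram matrix is the cosine matrix of a finite Coxeter group. This is positive definite, so $X$ is linearly independent. The action of $\widehat W_X$ on $V_X=\operatorname{span}X$ through $W_X$ is then its geometric representation, which is faithful. Hence $W_X\cong\widehat W_X$ is a finite reflection group on $V_X$ with simple roots $X$. Lengths in $W_X$ refer to the generators $r_\beta$, $\beta\in X$.

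In [G], cells are indexed by the "almost parabolic sets of spherical type". These are the linearly independent sets $X\subseteq\Phi$ with $W_X$ finite in which every pair has the form $(w\alpha_s,w\alpha_t)$. They are exactly our spherical sets. We have just proved one inclusion. Conversely, the labels in such a set are orders of elements of $W_X$, hence finite, and the same faithfulness argument gives $\widehat W_X\cong W_X$.

### Face maps

For spherical $X$, define $o_X\in V_X$ by $\langle o_X,\beta\rangle=1$ for all $\beta\in X$. The Coxeter polytope $C_X=\operatorname{conv}(W_Xo_X)$ has dimension $|X|$. Its nonempty faces, including $C_X$ itself, are the sets $\operatorname{conv}(uW_Yo_X)$. There is exactly one for each $Y\subseteq X$ and each coset $uW_Y\subseteq W_X$ [Dav, Lemma 7.3.3].

Take $u$ to be the unique shortest element of its coset, so that $\ell(uv)=\ell(u)+\ell(v)$ for all $v\in W_Y$. Define the *face map*
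$$f:C_Y\to C_X,\qquad f(y)=u(y+o_X-o_Y),$$
and put $\lambda(f)=u$. The vector $o_X-o_Y$ is orthogonal to $Y$, hence fixed by $W_Y$. So $f(vo_Y)=uvo_X$ for $v\in W_Y$, and $f$ is an isometry onto the face of $uW_Y$. Every face is the image of exactly one face map.

Let $C=\bigsqcup_X C_X$, with one summand for each spherical $X$, even when two summands coincide as subsets of $V$. The group $W$ acts on $C$ by the linear isometries $b:C_X\to C_{bX}$. Face maps have the following two properties.

> **(F1)** If $f,g$ are composable face maps, then $fg$ is a face map and $\lambda(fg)=\lambda(f)\lambda(g)$.
>
> **(F2)** If $f$ is a face map and $b\in W$, then $bfb^{-1}$ is a face map and $\lambda(bfb^{-1})=b\lambda(f)b^{-1}$.

For (F1), let $f:C_Y\to C_X$ and $g:C_Z\to C_Y$, with $\lambda(f)=u$ and $\lambda(g)=v$. For $z\in W_Z$, the affine map $fg$ sends $zo_Z$ to $uvzo_X$. Also $\ell(uvz)=\ell(u)+\ell(v)+\ell(z)$, so $uv$ is shortest in $uvW_Z$.

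For (F2), note that $bo_X=o_{bX}$ and $bo_Y=o_{bY}$. Conjugation by $b$ takes the generators of $W_X$ to those of $W_{bX}$, so it preserves shortest coset representatives.

### The definitions

Gavazzi's complexes [G, §§3.3, 4.2] are
$$\Sigma=C\big/\big(f(y)\sim y\big),\qquad\qquad \Omega=C\big/\big(f(y)\sim\lambda(f)\,y\big), \tag{2}$$
where $f$ ranges over all face maps and $y$ over the domain of $f$.

Explicitly, in $\Sigma$ the face of $uW_Y$ is attached to $C_Y$ by $x\mapsto u^{-1}x+o_Y-o_X$. This is Salvetti's construction [S] for $\widehat\Gamma$. In $\Omega$ the same face is attached to $C_{uY}$ by the translation $x\mapsto x+u(o_Y-o_X)$. In [G] these identifications are made one dimension at a time, which gives the same quotient spaces.

Each complex has one vertex $C_\varnothing$. For each root $\beta$ it has one loop, the image of $C_{\{\beta\}}$, oriented from $\beta$ to $-\beta$. We call it the loop $\beta$.

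## 3. The common covering: proof of (a)

Define
$$\Theta=(W\times C)\big/\big((w,f(y))\sim(w\lambda(f),y)\big),\qquad (a,b)\cdot(w,p)=(awb^{-1},\,bp). \tag{3}$$

**Cells.** We obtain $\Theta$ by attaching the polytopes $\{w\}\times C_X$ in order of dimension. A proper face is attached by the rule $(w,f(y))\mapsto[w\lambda(f),y]$. These rules agree on common faces, because by (F1)
$$[w\lambda(f),g(z)]=[w\lambda(f)\lambda(g),z]=[w\lambda(fg),z].$$
So $\Theta$ is a CW complex with one cell for each pair $(w,X)$. Its vertices are the elements of $W$. The edge $(w,\{\beta\})$ runs from $w$ to $wr_\beta$, so $\Theta$ is connected.

**The action descends to $\Theta$.** Put $f'=bfb^{-1}$. By (F2), the element $(a,b)$ takes the two sides of the relation in (3) to
$$(awb^{-1},\,f'(by))\qquad\text{and}\qquad(awb^{-1}\lambda(f'),\,by).$$
These are again related.

**The quotients.** On $W\times C$, the orbit maps of $W\times1$ and $1\times W$ are the open surjections onto $C$ given by
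$$(w,p)\mapsto p\qquad\text{and}\qquad(w,p)\mapsto wp.$$
The first turns the relation in (3) into $f(y)\sim y$. The second turns it into $wf(y)\sim w\lambda(f)y$. By (F2), this is $f'(y')\sim\lambda(f')y'$ with $f'=wfw^{-1}$ and $y'=wy$. We thus obtain exactly the two families of relations in (2). Gluing and passing to orbits can be done in either order, so
$$\Theta/(W\times1)=\Sigma,\qquad\Theta/(1\times W)=\Omega.$$
The open cell $(w,X)$ maps isometrically onto the open cell $X$ of $\Sigma$, and onto the open cell $wX$ of $\Omega$.

**Freeness.** Each factor acts freely on the coordinate $w$, so it permutes the cells freely. The quotient map of such an action on a CW complex is a regular covering [Geo, §3.2]. ∎

## 4. The fundamental groups: proof of (b)

Let $A$ be the Artin group of $\widehat\Gamma$, with standard generators $\delta_\beta$. The group $W$ acts on it by $w\cdot\delta_\beta=\delta_{w\beta}$. The one fact we need about virtual Artin groups is [BPT, Proposition 2.1 and Theorem 2.3]:

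> The assignment $\sigma_s\mapsto\delta_{\alpha_s}$, $\tau_s\mapsto s$ defines an isomorphism $\mathrm{VA}\cong A\rtimes W$.

As for any Salvetti complex, $\pi_1\Sigma=A$, with $\delta_\beta$ represented by the loop $\beta$. Indeed, the two halves of the boundary of the polygon $C_{\{\beta,\gamma\}}$ read the two alternating words of length $\widehat m_{\beta\gamma}$.

Let $G$ be the group of pairs consisting of an element of $W\times W$ and a lift of its action to $E$. Let $\pi:G\to W\times W$ be the projection. By (a), the deck groups of $E$ over $\Sigma$, $\Omega$ and $\Theta$ are
$$\pi^{-1}(W\times1),\qquad\pi^{-1}(1\times W),\qquad\ker\pi. \tag{4}$$
Choose a vertex $e\in E$ over the vertex $1\in\Theta$. This identifies the first group in (4) with $A$. The lift of the loop $\beta$ to $\Theta$ starting at $1$ ends at $r_\beta$, so $\pi(\delta_\beta)=(r_\beta,1)$.

Each diagonal element $(w,w)$ fixes the vertex $1$, so it has a unique lift $\tilde w$ fixing $e$. These lifts form a complement to $A$ in $G$, because the diagonal is a complement to $W\times1$. The lift $\tilde w$ covers the map of $\Sigma$ induced by $p\mapsto wp$, which takes the loop $\beta$ to the loop $w\beta$. Hence $\tilde w\delta_\beta\tilde w^{-1}=\delta_{w\beta}$, and
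$$G=A\rtimes W=\mathrm{VA}.$$
Under this identification $\pi(\sigma_s)=(s,1)$ and $\pi(\tau_s)=(s,s)$. So $\pi=(\pi_P,\pi_K)$, and the groups in (4) are $\mathrm{KVA}$, $\mathrm{PVA}$ and $\mathrm{LVA}$.

Finally, the edge $(1,\{\beta\})$ lies over the loop $\beta$ in both $\Sigma$ and $\Omega$, and it ends at $(r_\beta,1)\cdot1=(1,r_\beta)\cdot1$. So each covering in (a) is associated with the homomorphism to $W$ that sends the loop $\beta$ to $r_\beta$. These are the homomorphisms defining $\overline\Sigma$ and $\overline\Omega$ in [G, §§5.1–5.3]. Therefore $\overline\Sigma\cong\Theta\cong\overline\Omega$ as CW complexes. ∎

This completes the proof of the Theorem.

## 5. The asphericity corollaries

This section uses the same outside results as the corresponding deduction in [G]. They play no part in the Theorem.

- **Deligne [Del], Paolini–Salvetti [PS].** The Salvetti complex of a connected Coxeter graph of spherical or affine type is aspherical. By taking products over components, the same holds for every finite Coxeter graph with positive semidefinite cosine matrix.
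- **Ellis–Sköldberg [ES]; see also [GP].** The Salvetti complex of a finite Coxeter graph is aspherical if this is true of each full subgraph having no label $\infty$.

**Corollary 1** (Gavazzi). *The complex $\Omega$ is aspherical if and only if $\Sigma$ is. If $\Gamma$ is of spherical or affine type, then $\Omega$ is a classifying space for $\mathrm{PVA}$.*

*Proof.* Both complexes have universal covering $E$. In spherical or affine type, the form on $V$ is positive semidefinite. By (1), so is the cosine matrix of every finite full subgraph of $\widehat\Gamma$ with no label $\infty$. By the quoted results, every finite full subgraph of $\widehat\Gamma$ has an aspherical Salvetti complex. Any map from a sphere to $\Sigma$ lands in one of these subcomplexes, by compactness. Hence $\Sigma$ is aspherical, and so is $\Omega$. ∎

A recent preprint [O] gives a proof that the Salvetti complex of every finite Coxeter graph is aspherical. Granting that result, the same compactness step extends Corollary 1 to every $\Gamma$. We do not otherwise use it.

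We end with the original complex $\Omega_n$. Let $\Gamma=A_{n-1}$ and $W=\mathfrak S_n$, with roots $\alpha_{ij}=(e_i-e_j)/\sqrt2$ and $\Pi=\{\alpha_{i,i+1}\}$. Let $P=C_\Pi$ be the permutohedron. A face $F$ of $P$ partitions $\{1,\dots,n\}$ into *blocks*: $i$ and $j$ lie in the same block when $e_i-e_j$ is parallel to $F$. Write $i<_wj$ if $w(i)<w(j)$.

The complex $\Omega_n$ is obtained from $P\times\mathfrak S_n$ by identifying $(F,w)$ with $(F',w')$ by translation whenever $F$ and $F'$ have the same blocks and the orders $<_w$, $<_{w'}$ agree on each block ([BEER]; see [G, §4.1]).

**Corollary 2** (Gavazzi). *There is a cellular isomorphism $\Omega_n\cong\Omega(A_{n-1})$. Hence $\Omega_n$ is a classifying space for the pure virtual braid group.*

*Proof.* Draw $\alpha_{ij}$ as an arrow $i\to j$. Two distinct roots have a finite label exactly when their arrows are disjoint or form a directed path through three distinct points. A spherical set is linearly independent, so it contains no cycle. It is therefore a disjoint union of directed paths, where isolated points count as paths. Concatenating these shows that it lies in some $X_w=w^{-1}\Pi$, the path listing $1,\dots,n$ in the order $<_w$.

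As a subset of $V$, the polytope $C_{X_w}$ is $w^{-1}P=P$. Identifying it with $P\times\{w\}$ defines a continuous map $q:P\times\mathfrak S_n\to\Omega$. This map is onto: for $Y\subseteq X_w$, the face of the coset $W_Y$ is attached to $C_Y$.

Let $F=f(C_Y)$ be any face of $C_{X_w}$, and put $u=\lambda(f)$. Then $q$ attaches $(F,w)$ to $C_{uY}$ by translation. The direction space of $F$ is the span of $uY$, so the vertex sets of the paths of $uY$ are the blocks of $F$. Since $u$ is shortest in $uW_Y$, the roots in $uY$ are positive with respect to $X_w$. So these paths are increasing for $<_w$.

Thus $uY$ records exactly the blocks of $F$ and the order $<_w$ on each. It follows that $q$ makes the identifications defining $\Omega_n$. It makes no others, since every point lies in the relative interior of a unique face and the interiors of the $C_X$ embed disjointly in $\Omega$.

The induced map $\Omega_n\to\Omega$ takes cells onto cells. It is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Now apply Corollary 1. ∎
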